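\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amstext,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Closing lemmas beyond tameness and homogeneity]{Closing lemmas on highly flexible complex manifolds beyond tameness and homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the closing lemma for endomorphisms of every Oka-Stein manifold, removing the homogeneity hypothesis from a theorem of Arosio and L\'arusson.  For automorphisms of a Stein manifold with the density property, we remove their tameness hypothesis at all non-wandering points outside the Julia set, at all nonuniformly hyperbolic non-wandering points, and on the support of every ergodic measure with at least one nonzero Lyapunov exponent.  The full closing lemma follows for automorphisms with constant Jacobian.  For a generic automorphism, the support of such a measure is an attracting or repelling cycle or lies in the closure of the saddle periodic points.  The closing lemma for arbitrary automorphisms remains open.
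\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\noindent
A closing lemma says that a point that nearly returns to itself can be made periodic by a small perturbation of the map.  We study closing lemmas for endomorphisms of Oka-Stein manifolds (manifolds that are Oka and Stein) and for automorphisms of Stein manifolds with the density property.  We settle the first case completely and the second in part.

The second case is unresolved already for affine space.  There our results specialise as follows.

\begin{theorem}  \label{t:affine}
Let $p$ be a non-wandering point of an automorphism $f$ of $\C^n$, $n\geq 2$.  In each of the following cases, $p$ is a hyperbolic periodic point of automorphisms arbitrarily close to $f$.

{\rm (a)}  The Jacobian of $f$ is constant, for example $f$ is polynomial.

{\rm (b)}  $p$ is not in the Julia set of $f$.

{\rm (c)}  $p$ is in the support of a compactly supported ergodic invariant probability measure with at least one nonzero Lyapunov exponent.

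{\rm (d)}  $p$ is regular for both $f$ and $f^{-1}$, with no zero exponents.
\end{theorem}

Our manifolds are connected, spaces of maps have the compact-open topology, and \emph{bounded} means relatively compact.  A point $p$ is \emph{non-wandering} for $f$ if each of its neighbourhoods $U$ meets $f^k(U)$ for some $k\geq 1$, and \emph{recurrent} if it is a cluster point of its forward orbit.  We call $p$ \emph{closable} for $f\in\End X$ (or $f\in\Aut X$) if it is a hyperbolic periodic point of endomorphisms (or automorphisms) arbitrarily close to $f$.  The \emph{closing lemma} is the assertion that non-wandering points are closable.  The \emph{Julia set} $J_f$ of an automorphism $f$ is the set of points near which neither the forward nor the backward iterates are normal, convergence to infinity being allowed.

The subject goes back to Forn\ae ss and Sibony \cite{FS1997}, who worked on $\C^n$.  Arosio and L\'arusson \cite[Theorem 2]{AL2020} proved the closing lemma for endomorphisms of an Oka-Stein manifold on which the automorphisms act transitively.  On a general Oka-Stein manifold they obtained a weak version, in which the periodic point is only close to $p$; the two versions are still kept apart in \cite{AL2022}.  For automorphisms, they pointed to a step in the proof of \cite[Theorem 5.1]{FS1997} that they could not verify, and introduced a hypothesis to bridge it.  Let us say that $p$ is \emph{confined} for $f\in\Aut X$ if there is a compact $K\subset X$ such that for all $(x,g)$ near $(p,f)$, the forward or the backward $g$-orbit of $x$ lies in $K$.  In this language, $p$ is \emph{tame} if it is not confined, or if the orbits are confined to a compact set in the same time direction for all $(x,g)$ near $(p,f)$.  Arosio and L\'arusson showed that tame non-wandering points are closable when $X$ is Stein with the density property.  The closing lemma without tameness is listed as an open problem in \cite[Section 8]{AL2025}.

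Tameness is a condition on all perturbations of $f$.  Our hypotheses involve $f$ alone.  Let $B_f^+$ be the set of points with a neighbourhood $V$ such that $\bigcup_{j\geq 0}f^j(V)$ is bounded, and let $B_f^-=B_{f^{-1}}^+$.  These sets are open and completely invariant.  Given $p$, write
\[ p_j=f^j(p), \qquad L_{m,k}=d_{p_k}f^{m-k}:T_{p_k}X\to T_{p_m}X. \]
Suppose that the forward orbit of $p$ is bounded, and fix a hermitian metric on $X$.  We call $p$ (Lyapunov) \emph{regular} for $f$, with \emph{exponents} $\chi_i$, if there is a splitting $T_pX=\bigoplus E_i$ into nonzero subspaces such that the projections $\pi_k^i$ associated to the splittings $T_{p_k}X=\bigoplus L_{k,0}E_i$ satisfy, for every $\epsilon>0$,
\begin{equation}  \label{e:regular}
\norm{L_{m,k}\pi_k^i}\leq C_\epsilon\, e^{\chi_i(m-k)+\epsilon(m+k)}, \qquad m,k\geq 0.
\end{equation}
This says that vectors in $E_i$ grow at the rate $\chi_i$ and that the angles of the splitting do not decay exponentially.  By Oseledets' theorem \cite{BP2007}, almost every point of a compactly supported invariant probability measure is regular for both $f$ and $f^{-1}$, with opposite exponents.

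We say that $f$ has an \emph{expanding splitting} at $p$ if the forward orbit of $p$ is bounded and there are $\lambda>0$ and nonzero projections $\pi_k$ of $T_{p_k}X$, $k\geq 0$, with $\pi_mL_{m,k}=L_{m,k}\pi_k$, such that for every $\epsilon>0$ and $0\leq k\leq m$,
\begin{equation}  \label{e:splitting}
\norm{L_{m,k}(\id-\pi_k)}\leq C_\epsilon\, e^{\epsilon m}, \qquad
\norm{L_{k,m}\pi_m}\leq C_\epsilon\, e^{-\lambda(m-k)+\epsilon m}.
\end{equation}
A regular point with a positive exponent is an example: let $\pi_k$ be the sum of the $\pi_k^i$ with $\chi_i>0$.

Our main theorem follows.  All proofs are given in Section \ref{sec:proofs}.

\begin{theorem}  \label{t:closing}
{\rm (a)}  The closing lemma holds for endomorphisms of every Oka-Stein manifold.

{\rm (b)}  Let $f$ be an automorphism of a Stein manifold with the density property.  A non-wandering point $p$ of $f$ is closable if at least one of the following holds.
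\begin{enumerate}
\item[(i)]  The full orbit of $p$ is unbounded, or $p\notin\partial B_f^+\cap\partial B_f^-$.
\item[(ii)]  For $f$ or for $f^{-1}$, the point $p$ is recurrent and regular and has a negative exponent.
\item[(iii)]  Both $f$ and $f^{-1}$ have an expanding splitting at $p$.
\end{enumerate}
\end{theorem}

\begin{remark}
(a)  Part (a) is a short supplement to the weak closing lemma of \cite{AL2020}.  The substance of the paper is in part (b).

(b)  Every point outside $J_f$ satisfies (i): if its orbit is bounded, normality places it in $B_f^+\cup B_f^-$.  The tame closing lemma is also recovered, since a tame point is either not confined or lies in $B_f^+\cup B_f^-$ (see Lemma \ref{l:escape} and Proposition \ref{p:bounded}).

(c)  We follow \cite{FS1997} and \cite{AL2020} in closing orbits that escape in both time directions by a perturbation outside a large compact set.  What is new is the treatment of confined points.  For (i), an averaging argument produces periodic points directly, without the assumption in \cite{FS1997, AL2020} that orbits stay bounded under perturbation.  For (ii), the three circles theorem propagates boundedness of the iterates along a stable curve.  For (iii), Beurling's uniqueness theorem for series of simple fractions lets us perturb the future and the past of $p$ independently, even if the two half-orbits have the same holomorphic hull.  Such series are a known tool for transversality in one variable \cite{Levin2002}.  For heteroclinic points of saddle cycles, where the orbit of $p$ accumulates on a finite set, the perturbation problem was solved by Buzzard \cite{Buzzard1998}.
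\end{remark}

In the four corollaries below, $f$ is an automorphism of a Stein manifold $X$ with the density property.

\begin{corollary}  \label{c:volume}
Let $\nu$ be a locally finite Borel measure on $X$ that is positive on nonempty open sets.  If $f_*\nu\leq\nu$ or $f_*\nu\geq\nu$, then every non-wandering point of $f$ is closable.
\end{corollary}

This applies when $f$ has constant Jacobian with respect to a holomorphic volume form.  It therefore covers all algebraic automorphisms of $\C^n$, $n\geq 2$, and of connected semisimple groups, since invertible regular functions on these manifolds are constant.  (If $X$ has the volume density property and $f$ preserves the volume form, closability also follows from the genericity of chaos proved in \cite{AL2025b}.)

\begin{corollary}  \label{c:ergodic}
Let $\mu$ be an ergodic $f$-invariant probability measure.  Every point in the support of $\mu$ is closable, unless the support is compact and all the Lyapunov exponents of $\mu$ vanish.
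\end{corollary}

By Ruelle's inequality, a measure of positive entropy is never exceptional.  Corollary \ref{c:ergodic} is in the spirit of Ma\~n\'e's $C^1$ ergodic closing lemma \cite{Mane1982}, although we do not claim that the cycle shadows $\mu$.  If no exponent vanishes, Katok's closing lemma \cite{Katok1980} gives periodic points of $f$ itself.  For dissipative polynomial automorphisms of $\C^2$, Dujardin \cite{Dujardin2020} was able to allow one zero exponent, also without perturbing.  His use of strong stable manifolds is the closest precedent for our proof of (ii).  We allow any dimension and any number of zero exponents short of all of them.

\begin{corollary}  \label{c:hyperbolic}
A non-wandering point $p$ of $f$ is closable in each of the following cases.

{\rm (a)}  $p$ is regular for both $f$ and $f^{-1}$, and neither of the two largest exponents is zero.

{\rm (b)}  The orbit of $p$ is bounded and its $\alpha$- and $\omega$-limit sets are hyperbolic.
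\end{corollary}

Let $J_f^*$ be the closure of the set of saddle periodic points of $f$.  It is asked in \cite{AL2025} whether $J_f^*=J_f$ for generic $f$.  We obtain a partial answer.

\begin{corollary}  \label{c:generic}
The following hold for generic $f$.

{\rm (a)}  Every point of $J_f$ that satisfies {\rm (i)}, {\rm (ii)}, or {\rm (iii)} lies in $J_f^*$.

{\rm (b)}  If an ergodic invariant probability measure has noncompact support, or has compact support and a nonzero exponent, then its support is an attracting cycle, a repelling cycle, or a subset of $J_f^*$.
\end{corollary}

\begin{remark}
We have not been able to prove or disprove the closing lemma for arbitrary automorphisms.  By the results above, a counterexample would be a confined point of $\partial B_f^+\cap\partial B_f^-$ with bounded orbit.  In at least one time direction it would be irregular or have largest exponent zero, and every ergodic measure with the point in its support would have only zero exponents.
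\end{remark}

\section{Proofs}
\label{sec:proofs}

\noindent
We embed the Stein manifold $X$, of dimension $n$, as a closed submanifold of $\C^N$ and use Euclidean lengths.  Except where endomorphisms are mentioned, $X$ has the density property (so $n\geq 2$) and $f\in\Aut X$.  The linear span of the complete holomorphic vector fields is then dense in the space of all holomorphic vector fields.  Indeed, its closure is invariant under the flows of complete fields, and hence is a Lie algebra.  The letter $C$ denotes constants that may change from line to line.

We begin by showing that weak closing is as good as closing.

\begin{lemma}  \label{l:weak}
Let $\mathscr S=\End X$ with $X$ Oka-Stein, or $\mathscr S=\Aut X$ with $X$ Stein with the density property.  Suppose that every neighbourhood of $(p,f)$ in $X\times\mathscr S$ contains a pair $(q,g)$ such that $q$ is periodic for $g$.  Then $p$ is closable for $f$.  In particular, the closable points of $f$ form a closed set.
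\end{lemma}

\begin{proof}
By \cite[Lemma 1]{AL2020}, a small perturbation can preserve a cycle and multiply the derivative along it by any scalar close to $1$.  So it suffices to make $p$ periodic.  In the automorphism case, complete fields span $T_pX$, so a composition of their flows, close to the identity, takes $p$ to $q$.  We conjugate $g$ by it.

In the endomorphism case, we conjugate only on a compact set.  Let $K\ni p$ be compact and holomorphically convex, let $K'$ be a compact neighbourhood of $K$, and let $U$ be a bounded open neighbourhood of $K'\cup f(K')$.  Let $r$ be a holomorphic retraction onto $X$ from a neighbourhood of $X$ in $\C^N$, and set $\phi(x)=r(x+q-p)$.  As $(q,g)\to(p,f)$, we have $\phi\to\id$ uniformly near $\overline U$.  Hence $\phi$ is eventually injective on $U$, and $\tilde g=(\phi\vert_U)^{-1}\circ g\circ\phi$ is eventually defined on $K'$ and tends to $f$ there.

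Let $x_0=p$ and $x_{j+1}=\tilde g(x_j)$ as long as $x_j\in K$.  Since $\phi(x_j)=g^j(q)$, there is a smallest $m\geq 1$ with $x_m=p$ or $x_m\notin K$.  With a cutoff function $\kappa$ that equals $1$ near $K$ and is supported in the interior of $K'$, the map $r\circ(f+\kappa(\tilde g-f))$ is a continuous self-map of $X$ that equals $\tilde g$ near $K$.  If $x_m\notin K$, modify it on a small ball about $x_m$ so that it has the constant value $p$ near $x_m$.  By the Oka property with approximation and interpolation \cite[Theorem 5.4.4]{Forstneric2017}, there is an endomorphism that approximates the resulting map on $K$ and agrees with it at $x_0,\ldots,x_m$.  It has $p$ as a periodic point.
\end{proof}

The next lemma is essentially Step 2 of the proof of \cite[Theorem 2]{AL2020}.

\begin{lemma}  \label{l:escape}
If $p$ is not confined for $f$, then every neighbourhood of $(p,f)$ contains a pair consisting of a saddle periodic point and its automorphism.  Hence $p$ is closable.
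\end{lemma}

\begin{proof}
Let $K$ be a large holomorphically convex compact neighbourhood of $p$.  There is $(q,g)$ arbitrarily close to $(p,f)$ such that both half-orbits of $q$ leave $K$, say for the first time at $g^k(q)$ and $g^{-l}(q)$.  By \cite[Theorem 2]{Varolin2000}, there is $h\in\Aut X$, arbitrarily close to the identity on $K$, that agrees with the identity to first order at $g^j(q)$ for $-l<j<k$, and takes $g^k(q)$ to $g^{-l}(q)$ with a prescribed invertible derivative.  For a suitable choice of this derivative, $q$ is a saddle periodic point of $h\circ g$.
\end{proof}

We now close non-wandering points at which the iterates are locally bounded.  The retraction and the compact group in Step 1 are classical (see \cite{Bedford1983, FS1997, AL2020}); we include their construction since we do not assume tautness.

\begin{proposition}  \label{p:bounded}
Every non-wandering point $p\in B_f^+\cup B_f^-$ is closable.
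\end{proposition}

\begin{proof}
Replacing $f$ by $f^{-1}$ if necessary, we assume that $p\in B_f^+$.  We may also assume that $p$ is not periodic.

\smallskip\noindent
{\bf Step 1.}  On $B_f^+$, define the metric
\[ D(x,y)=\sup_{j\geq 0}\,\abs{f^j(x)-f^j(y)}. \]
The map $f$ does not increase $D$.  We have $D(x,y)\geq\abs{x-y}$, and Cauchy estimates give $D(x,y)\leq C\abs{x-y}$ on each compact subset of $B_f^+$.  Since $D(p_k,p)\leq D(p,x)+D(f^k(x),p)$, the non-wandering point $p$ is recurrent.  It follows that the nonincreasing sequence $k\mapsto D(p_{j+k},p_k)$ is constant for each $j\geq 0$.

Choose $r>0$ such that the closed $D$-ball $B$ of radius $r$ about $p$ is compact, and consider the infinite set $I=\{j\geq 0:p_j\in B\}$.  By compactness and recurrence, there is $a$ such that for each $j\in I$, we have $D(p_j,p_i)<r$ for some $i\in\{1,\ldots,a\}$.  If $j>a$, then $D(p_{j-i},p)<r$, so $j-i\in I$.  Thus $I$ has gaps of length at most $a$.  The closure $\Lambda$ of the forward orbit of $p$ therefore lies in $B\cup f(B)\cup\cdots\cup f^a(B)$ and is a compact subset of $B_f^+$.

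For small $\delta>0$, the open set $\Omega=\{x\in B_f^+:D(x,\Lambda)<2\delta\}$ is relatively compact in $B_f^+$.  Since $f$ does not increase $D(\cdot,\Lambda)$, the iterates of $f$ form a relatively compact family of holomorphic maps $\Omega\to\Omega$.  Let $G$ be the compact commutative semigroup of limits of sequences $(f^{j_k})$ with $j_k\to\infty$.  Given $\phi,\psi\in G$, write $\phi=\lim f^{j_k}$ and $\psi=\lim f^{l_k}$ with $l_k-j_k\to\infty$.  A cluster point $\phi'$ of $(f^{l_k-j_k})$ satisfies $\phi'\circ\phi=\psi$.  Hence $G$ is a compact metrisable abelian group.  Its identity element $\rho$ is a holomorphic retraction of $\Omega$ onto a closed submanifold $\Sigma$.  Every element of $G$ maps $\Omega$ into $\Sigma$, and $p\in\Sigma$ because some element of $G$ fixes $p$.

Let $\theta=f\circ\rho\in G$.  Then $\theta^j=f^j\circ\rho$ for $j\geq 1$, and $f^j-\theta^j\to 0$ locally uniformly on $\Omega$.  So the positive powers of $\theta$ are dense in $G$, and hence equidistributed with respect to the Haar probability measure.

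\smallskip\noindent
{\bf Step 2.}  For a holomorphic vector field $\eta$ on $X$ and $x\in\Sigma$, let
\[ \bar\eta(x)=\int_G d_{\phi(x)}\phi^{-1}\big(\eta(\phi(x))\big)\,d\phi\ \in T_x\Sigma, \]
where $\phi^{-1}:\Omega\to\Sigma$ is the inverse of $\phi$ in $G$.

\noindent
{\it Claim.}  For $x$ in a dense subset of $\Sigma$, the vectors $\bar\eta(x)$ fill $T_x\Sigma$.

\noindent
{\it Proof.}  Let $z_1,\ldots,z_N$ be the coordinates of $\C^N$.  Since $X$ is Stein, $TX$ is a direct summand of $X\times\C^N$, so there are holomorphic vector fields $v_1,\ldots,v_N$ on $X$ with $u=\sum dz_i(u)v_i$ for every tangent vector $u$.  For each of the countably many characters $\sigma$ of $G$, define a holomorphic function on $\Sigma$ by
\[ z_{i,\sigma}=\int_G\overline{\sigma(\phi)}\,z_i\circ\phi\;d\phi. \]
By Baire's theorem, there is a dense set of points $x\in\Sigma$ such that each $z_{i,\sigma}$ is either nonzero at $x$ or identically zero near $x$.  Fix such a point, let $\xi\in T_x^*\Sigma$ annihilate all the vectors $\bar\eta(x)$, and set
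\[ w_i(\phi)=\xi\big(d_{\phi(x)}\phi^{-1}(v_i(\phi(x)))\big). \]
Taking $\eta=(z_i\circ f^j)v_i$, we obtain
\[ \int_G w_i(\phi)\,z_i(\psi(\phi(x)))\,d\phi=0 \]
for $\psi=\theta^j$, and hence for all $\psi\in G$.  Multiplying by $\overline{\sigma(\psi)}$ and integrating over $\psi$ gives $z_{i,\sigma}(x)\int_G\sigma w_i=0$.  By the choice of $x$, it follows that $dz_{i,\sigma}(u)\int_G\sigma w_i=0$ for all $u\in T_x\Sigma$.  The numbers $dz_{i,\sigma}(u)$ are the Fourier coefficients of the function $\phi\mapsto dz_i(d_x\phi(u))$, so by Parseval's identity,
\[ \int_G w_i(\phi)\,dz_i(d_x\phi(u))\,d\phi=0. \]
The sum of the integrands over $i$ is the constant $\xi(u)$.  Thus $\xi=0$, proving the claim.

\smallskip\noindent
{\bf Step 3.}  Take $x$ as in the claim, close to $p$.  There are complete fields $\eta_1,\ldots,\eta_k$ such that $\bar\eta_1(x),\ldots,\bar\eta_k(x)$ span $T_x\Sigma$.  For $t\in\C^k$, let $\Psi_t$ be the composition of their flows at the times $t_1,\ldots,t_k$, and let $g_t=\Psi_t\circ f$.  For small $t$ we have $D(\Psi_t(y),y)\leq C\abs t$ for all $y\in\Omega$.  Suppose that $D(y,\Lambda)<\delta$ and that $t$ lies in a small ball on which $C\abs t<\delta$.  By induction on $j\leq m$,
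\[ D(g_{t/m}^j(y),\Lambda)<\delta+jC\abs t/m<2\delta. \]
So the maps $\Phi_m(y,t)=g_{t/m}^m(y)$ are uniformly bounded on a fixed neighbourhood of $(x,0)$.  Let $m\to\infty$ along a sequence for which $f^m\to\rho$ and $\Phi_m$ converges, say to $\Phi$.  Then $\Phi(y,0)=\rho(y)$.  The forward orbit of $x$ lies in the compact set $Gx$, so by Step 1,
\begin{align*}
\frac{\partial\Phi_m}{\partial t_i}(x,0)&=\frac 1m\sum_{j=1}^m d_{f^j(x)}f^{m-j}\big(\eta_i(f^j(x))\big)\\
&=d_x\theta^m\bigg(\frac 1m\sum_{j=1}^m d_{\theta^j(x)}\theta^{-j}\big(\eta_i(\theta^j(x))\big)\bigg)+o(1)\ \longrightarrow\ \bar\eta_i(x).
\end{align*}
In local coordinates at $x$, the map $(y,t)\mapsto\Phi(y,t)-y$ vanishes at $(x,0)$.  The image of its derivative there contains both $\ker d_x\rho$ and $T_x\Sigma$, so it is a submersion at $(x,0)$.  Hence the equations $\Phi_m(y,t)=y$ have solutions $(y,t)$ tending to $(x,0)$, and then $y$ is periodic for $g_{t/m}$.  Since $x$ may be taken arbitrarily close to $p$, Lemma \ref{l:weak} completes the proof.
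\end{proof}

For the next two propositions we use charts along the bounded forward orbit of $p$.  Translating and scaling finitely many fixed charts, we obtain uniformly bi-Lipschitz holomorphic charts $\kappa_j:\mathbb D^n\to X$, $j\geq 0$, with $\kappa_j(0)=p_j$ and with images in a bounded set.  We use them to identify $T_{p_j}X$ with $\C^n$, which we give the maximum norm.  This changes only the constants in \eqref{e:regular} and \eqref{e:splitting}.  The maps
\[ \kappa_{j+1}^{-1}\circ f\circ\kappa_j(z)=L_{j+1,j}z+R_j(z) \]
are defined and uniformly bounded on a fixed polydisc about $0$, and $R_j(z)=O(\abs z^2)$.

\begin{proposition}  \label{p:curve}
Let $p$ be regular for $f$, with a negative exponent.  There is a nonconstant holomorphic map $\gamma:\C\to X$ with $\gamma(0)=p$ such that:
\begin{enumerate}
\item  $\abs{f^m(\gamma(s))-p_m}\to 0$ as $m\to\infty$, for every $s\in\C$.
\item  If $\gamma(\C)$ meets $B_f^+$, then $p\in B_f^+$.
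\end{enumerate}
\end{proposition}

\begin{proof}
The existence of a curve satisfying (1) is well known.  To get (2), we use the Lyapunov-Perron method to construct the curve together with a thickening whose width decays only polynomially in $s$.

\smallskip\noindent
{\bf Step 1.}  Say $\chi_1<0$.  Choose $c,\beta>0$ such that $\chi_1+c+\beta<0$ and $\chi_i+\beta\notin c\Z$ for all $i$.  Let $\alpha>0$ be the least distance from any $\chi_i+\beta$ to $c\Z$.  Choose an integer $A\geq 1$ with $\chi_i+\beta<cA$ for all $i$.  Give the monomial $s^at^b$ in $(s,t)\in\C\times\C^n$ the weight $w_{ab}=c(a-A\abs b)\in c\Z$.  For a power series $u=\sum u_{ab}s^at^b$, let
\[ \norm u_m=\sum_{a,b}\abs{u_{ab}}\,e^{mw_{ab}}. \]
On scalar series this norm is submultiplicative, and it dominates the supremum on the polydisc
\[ P_m=\{(s,t):\abs s<e^{cm},\ \abs t<e^{-cAm}\}. \]
Let $\mathscr B$ be the Banach space of sequences $u=(u_m)_{m\geq 0}$ of $\C^n$-valued series without constant term, with $\norm u=\sup_m e^{\beta m}\norm{u_m}_m<\infty$.

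Let $y=(y_k)$ be a sequence of such series with $\norm{y_k}_k\leq Ye^{-2\beta k}$.  Define $\Gamma y$ coefficientwise by
\begin{align*}
(\Gamma y)_{m,ab}={}&\sum_{i:\,\chi_i+\beta+w_{ab}<0}\ \sum_{0\leq k<m}L_{m,k+1}\pi_{k+1}^i\,y_{k,ab}\\
&-\sum_{i:\,\chi_i+\beta+w_{ab}>0}\ \sum_{k\geq m}L_{m,k+1}\pi_{k+1}^i\,y_{k,ab}.
\end{align*}
In every term, $(\chi_i+\beta+w_{ab})(m-k)\leq-\alpha\abs{m-k}$.  Taking $\epsilon<\min\{\alpha,\beta/2\}$ in \eqref{e:regular}, we find that
\[ e^{\beta m}\norm{(\Gamma y)_m}_m\leq C\sum_{k\geq 0}e^{-\alpha\abs{m-k}+\epsilon(m+k)}e^{\beta k}\norm{y_k}_k\leq CY. \]
So the sums converge, $\norm{\Gamma y}\leq CY$, and
\[ (\Gamma y)_{m+1}=L_{m+1,m}(\Gamma y)_m+y_m. \]

If $u,u'\in\mathscr B$ have norm at most $r$, with $r$ small, then Cauchy estimates for the Taylor coefficients of $R_k$ give
\[ \norm{R_k(u_k)-R_k(u_k')}_k\leq Cre^{-2\beta k}\norm{u-u'}. \]
Take $v\in E_1\setminus\{0\}$ and let $u_m^0=\delta L_{m,0}(sv+t)$.  By the choice of $c$, $\beta$, and $A$, we have $\norm{u^0}\leq C\delta$.  For small $r$ and then small $\delta>0$, the map
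\[ u\mapsto u^0+\Gamma\big((R_k(u_k))_k\big) \]
is thus a contraction of the closed ball of radius $r$ in $\mathscr B$.  Let $u$ be its fixed point.  The linear part of $u_0$ is $\delta(sv+t)$, and $\kappa_{m+1}\circ u_{m+1}=f\circ\kappa_m\circ u_m$ near the origin.  By the identity theorem, the maps $f^{-m}\circ\kappa_m\circ u_m:P_m\to X$ agree on the connected overlaps of their domains.  They define a holomorphic map
\[ \Theta:\bigcup_{m\geq 0}P_m\to X \]
on a neighbourhood of $\C\times\{0\}$, with
\begin{equation}  \label{e:thickening}
\abs{f^m\circ\Theta-p_m}\leq Ce^{-\beta m}\quad\text{on }P_m.
\end{equation}
The curve $\gamma=\Theta(\cdot,0)$ is nonconstant and satisfies (1), and $\Theta(0,\cdot)$ is a local biholomorphism at $0$.

\smallskip\noindent
{\bf Step 2.}  Suppose that $\gamma(s_0)\in B_f^+$.  There is $r_0\in(0,1)$ such that the maps $f^m\circ\Theta$ are uniformly bounded on $\{\abs{s-s_0}\leq r_0,\ \abs t\leq r_0\}$.  Expand
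\[ f^m\circ\Theta(s,t)=\sum_b\varphi_{m,b}(s)t^b, \]
with $\varphi_{m,b}:\C\to\C^N$ entire.  By Cauchy estimates and \eqref{e:thickening}, for large $m$,
\begin{align*}
\abs{\varphi_{m,b}(s)}&\leq Cr_0^{-\abs b} &&\text{for }\abs{s-s_0}\leq r_0,\\
\abs{\varphi_{m,b}(s)}&\leq Ce^{cAm\abs b} &&\text{for }\abs{s-s_0}\leq\tfrac 12e^{cm},
\end{align*}
with $C$ independent of $m$ and $b$.  Hadamard's three circles theorem yields
\[ \abs{\varphi_{m,b}(0)}\leq Cr_0^{-\abs b}e^{cAm\abs b\vartheta_m}, \qquad \vartheta_m=\frac{\log\big((\abs{s_0}+1)/r_0\big)}{\log\big(e^{cm}/(2r_0)\big)}. \]
Since $m\vartheta_m$ is bounded, $\abs{\varphi_{m,b}(0)}\leq CM^{\abs b}$ for some $M$ independent of $m$ and $b$.  So the maps $f^m\circ\Theta(0,\cdot)$ are uniformly bounded near $0$, that is, $p\in B_f^+$.
\end{proof}

The following lemma rests on a theorem of Beurling \cite{Beurling1934} on series of simple fractions; see \cite{Sibilev1996} for a sharper result.  We include a short proof of the case we need.

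\begin{lemma}  \label{l:Beurling}
Let $p_j$, $j\in\Z$, be distinct points in a bounded subset of $X$.  Let $\zeta_j\in T_{p_j}^*X$ be covectors, not all zero, with $\norm{\zeta_j}\leq Ce^{-c\abs j}$ for some $c>0$.  Then there is a complete holomorphic vector field $\eta$ on $X$ with $\sum_j\zeta_j(\eta(p_j))\neq 0$.
\end{lemma}

\begin{proof}
Otherwise, by continuity, the sum vanishes for every holomorphic vector field.  Choose a field $v$ such that the numbers $c_j=\zeta_j(v(p_j))$ are not all zero, and a linear function $h$ on $\C^N$ such that the numbers $a_j=h(p_j)$ are distinct.  Taking $\eta=h^kv$, $k\geq 0$, we see that
\[ S(z)=\sum_{j\in\Z}\frac{c_j}{z-a_j} \]
vanishes for large $\abs z$.  The series converges in $L^1_{\rm loc}(\C)$, and $\partial S/\partial\bar z=\pi\sum c_j\delta_{a_j}\neq 0$.  Hence neither the set $E=\{S=0\}$ nor its complement is a null set.

Let $S_m$ be the sum over $\abs j\leq m$.  The series $\sum_m e^{cm/2}\abs{S-S_m}$ converges in $L^1_{\rm loc}$, so $S-S_m=o(e^{-cm/2})$ almost everywhere.  Let $u_m$ be the function $\frac 1m\log\abs{S_m}$, truncated below at $-c/4$ and above at $1$.  Then $u_m\to-\frac c4\mathbf 1_E$ boundedly and almost everywhere.  For large $m$, $S_m$ is a nonzero rational function with at most $4m+2$ zeros and poles $b$ in $\C$, counted with multiplicity, and
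\[ \abs{\nabla u_m(z)}\leq\frac 1m\sum_b\frac 1{\abs{z-b}}. \]
So $(\nabla u_m)$ is bounded in $L^{3/2}$ on every disc, and $\mathbf 1_E\in W^{1,3/2}_{\rm loc}(\C)$.  But an indicator function in this space is constant almost everywhere, which is a contradiction.
\end{proof}

\begin{proposition}  \label{p:splitting}
If $p$ is not periodic and both $f$ and $f^{-1}$ have an expanding splitting at $p$, then $p$ is not confined.
\end{proposition}

\begin{proof}
Given $r>\abs p$, we will find $(y,g)$ arbitrarily close to $(p,f)$ such that both the forward and the backward $g$-orbit of $y$ leave $\{\abs z\leq r\}$.  We first move along a disc of parameters on which the forward orbit remains unstable for a long time $m$, until the backward orbit escapes within a much shorter time $l$.  A far smaller change of the initial point then makes the forward orbit escape too.

\smallskip\noindent
{\bf Step 1.}  Let $\pi_k$ and $\pi_k'$ be the projections for $f$ and $f^{-1}$, respectively, and let $\lambda$ serve for both in \eqref{e:splitting}.  Choose a nonzero $\xi\in T_p^*X$ with $\xi=\xi\circ\pi_0'$, and set
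\[ \zeta_j=\xi\circ L_{0,j}\quad\text{for }j\leq 0, \qquad \zeta_j=\xi\circ L_{0,j}\pi_j\quad\text{for }j\geq 1. \]
By \eqref{e:splitting} for $f^{-1}$ and $f$, we have $\norm{\zeta_j}\leq Ce^{-\lambda\abs j/2}$.  Lemma \ref{l:Beurling} gives a complete field $\eta$ with
\begin{equation}  \label{e:nonzero}
\sum_{j\in\Z}\zeta_j(\eta(p_j))\neq 0.
\end{equation}
Let $\Psi_\tau$ be its flow and $g_\tau=\Psi_\tau\circ f$.  Let $M\geq 2$ be a Lipschitz constant on $X\cap\{\abs z\leq r+2\}$ for all the maps $g_\tau^{-1}$, $\abs\tau\leq 1$.  Fix an integer $b$ with $e^{\lambda b/3}>M$, and let $\epsilon=\lambda/(20b)$.  In what follows, $l$ is a large integer, $m=bl$, and constants do not depend on $l$.

\smallskip\noindent
{\bf Step 2.}  In the charts $\kappa_j$, the map $g_\tau$ takes the form
\[ z\mapsto L_{j+1,j}z+\tau\eta(p_{j+1})+Q_j(z,\tau), \]
where $\abs{Q_j}\leq C(\abs z+\abs\tau)^2$ and $\norm{\partial Q_j/\partial z}\leq C(\abs z+\abs\tau)$.  For a finite sequence $y=(y_k)$ in $\C^n$ and $0\leq j\leq m$, let
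\[ (\Gamma y)_j=\sum_{0\leq k<j}L_{j,k+1}(\id-\pi_{k+1})y_k-\sum_{j\leq k<m}L_{j,k+1}\pi_{k+1}y_k. \]
Then $(\Gamma y)_{j+1}=L_{j+1,j}(\Gamma y)_j+y_j$ for $j<m$, and $\pi_m(\Gamma y)_m=0$.  By \eqref{e:splitting}, the operator norm of $\Gamma$ is at most $Cme^{\epsilon m}\leq e^{2\epsilon m}$, both for the norm $\max_j\abs{y_j}$ and for the weighted norm $\norm y_*=\max_j e^{\lambda(m-j)/2}\abs{y_j}$.

For $\abs\tau\leq e^{-6\epsilon m}$, the map
\[ (z_j)\mapsto\Gamma\big((\tau\eta(p_{k+1})+Q_k(z_k,\tau))_k\big) \]
is therefore a contraction of the set $\{\max_j\abs{z_j}\leq e^{-3\epsilon m}\}$.  Its fixed point $(z_j(\tau))$ is holomorphic in $\tau$, vanishes at $\tau=0$, and represents the first $m$ steps of the $g_\tau$-orbit of $x(\tau)=\kappa_0(z_0(\tau))$.  Differentiating the fixed point equation gives
\begin{equation}  \label{e:velocity}
x'(0)=-\sum_{j=1}^mL_{0,j}\pi_j\,\eta(p_j).
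\end{equation}

We claim that
\begin{equation}  \label{e:expansion}
\norm{d_{x(\tau)}g_\tau^m}\geq e^{\lambda m/3}\qquad\text{for }\abs\tau\leq e^{-6\epsilon m}.
\end{equation}
Indeed, the matrices $F_j=(\partial Q_j/\partial z)(z_j(\tau),\tau)$ have norm at most $Ce^{-3\epsilon m}$.  Take a unit vector $v$ in the image of $\pi_m$.  The sequence $(L_{j,m}v)_j$ has weighted norm at most $Ce^{\epsilon m}$, so the linear equation
\[ y_j=L_{j,m}v+\big(\Gamma(F_ky_k)_k\big)_j, \qquad 0\leq j\leq m, \]
has a solution with $\norm y_*\leq Ce^{\epsilon m}$.  It satisfies $y_{j+1}=(L_{j+1,j}+F_j)y_j$, so $d_{x(\tau)}g_\tau^m$ takes $y_0$ to $y_m$ in the charts.  Now $\abs{y_0}\leq Ce^{\epsilon m-\lambda m/2}$, while $\pi_my_m=v$ gives $\abs{y_m}\geq C^{-1}e^{-\epsilon m}$.  Since $\lambda/2-2\epsilon>\lambda/3$, this proves \eqref{e:expansion}.

\smallskip\noindent
{\bf Step 3.}  Let $u_j$ be the derivative at $0$ of $\tau\mapsto g_\tau^j(x(\tau))$.  Then $u_{j+1}=L_{j+1,j}u_j+\eta(p_{j+1})$ for all $j\in\Z$, so
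\[ x'(0)=L_{0,-l}u_{-l}+\sum_{j=-l+1}^0L_{0,j}\,\eta(p_j). \]
Applying $\xi$ and using \eqref{e:velocity}, we obtain
\[ \zeta_{-l}(u_{-l})=-\sum_{j=-l+1}^m\zeta_j(\eta(p_j)). \]
By \eqref{e:nonzero}, $\abs{u_{-l}}\geq C^{-1}e^{\lambda l/2}$.  The disc of parameters has radius $e^{-6\epsilon m}=e^{-3\lambda l/10}$.  By Cauchy estimates, it contains a point $\tau$ such that $g=g_\tau$ and $x=x(\tau)$ satisfy $\abs{g^{-l}(x)}>r+1$.

Let $j\leq l$ be the smallest positive integer with $\abs{g^{-j}(x)}>r+1$.  If $y\in X$ and $\abs{y-x}\leq M^{-l}$, then by induction,
\[ \abs{g^{-i}(y)-g^{-i}(x)}\leq M^{i-l}\leq 1\qquad\text{for }0\leq i\leq j, \]
so $\abs{g^{-j}(y)}>r$.  On the other hand, $e^{\lambda m/3}M^{-l}\to\infty$ as $l\to\infty$.  By \eqref{e:expansion} and Cauchy estimates, one of these points $y$ also satisfies $\abs{g^m(y)}>r$.  Finally, $(y,g)\to(p,f)$ as $l\to\infty$.
\end{proof}

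\begin{proof}[Proof of Theorem \ref{t:closing}]
(a)  By \cite[Theorem 2(c)]{AL2020}, a non-wandering point of an endomorphism of an Oka-Stein manifold satisfies the hypothesis of Lemma \ref{l:weak}.

(b)  We may assume that $p$ is not periodic.  By Lemma \ref{l:escape} and Proposition \ref{p:bounded}, it suffices to prove the following.

\noindent
{\it Claim.}  A confined non-periodic point $p$ that satisfies (i), (ii), or (iii) lies in $B_f^+\cup B_f^-$.

\noindent
{\it Proof.}  Case (iii) does not occur, by Proposition \ref{p:splitting}.  Take a compact set $K$ and an open neighbourhood $V$ of $p$ such that every point of $V$ has its forward or its backward $f$-orbit in $K$.  Leaving $K$ is an open condition, so
\begin{equation}  \label{e:confined}
\text{a point of $V$ whose backward orbit leaves $K$ lies in $B_f^+$,}
\end{equation}
and similarly with time reversed.

Suppose that (i) holds.  If the orbit of $p$ is unbounded, the claim follows from \eqref{e:confined} or its time reversal.  Otherwise, by symmetry, we may assume that $p\notin\partial B_f^+$.  If $p\notin B_f^+$, shrink $V$ so that it misses $B_f^+$.  By \eqref{e:confined}, all backward orbits from $V$ then lie in $K$, so $p\in B_f^-$.

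Suppose that (ii) holds, say for $f$, and let $\gamma$ be as in Proposition \ref{p:curve}.  By Liouville's theorem, there is a point $x\in\gamma(\C)\setminus K$.  Since $p$ is recurrent and $\abs{f^m(x)-p_m}\to 0$, we have $f^m(x)\in V$ for some $m\geq 1$.  By \eqref{e:confined}, $f^m(x)\in B_f^+$, so $x\in B_f^+$.  Proposition \ref{p:curve} now shows that $p\in B_f^+$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:volume}]
Replacing $f$ by $f^{-1}$ if necessary, we assume that $\nu(f(E))\geq\nu(E)$ for all Borel sets $E$.  By Lemma \ref{l:escape} and Proposition \ref{p:bounded}, it suffices to show that a confined point $p$ lies in $B_f^-$.  Take $K$ and $V$ as in the previous proof; note that $V\subset K$.  If $p\notin B_f^-$, there are $m\geq 1$ and a nonempty open set $U$, disjoint from $K$, with $f^m(U)\subset V$.  Then $f^j(U)\subset K$ for all $j\geq m$.  So the sets $f^{km}(U)$, $k\geq 1$, are mutually disjoint subsets of $K$, each of measure at least $\nu(U)>0$.  This is impossible.
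\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ergodic}]
Almost every point is recurrent for $f$ and $f^{-1}$ and has an orbit that is dense in the support of $\mu$.  If the support is not compact, almost every point therefore satisfies (i).  If it is compact and some exponent is nonzero, then almost every point satisfies (ii) by Oseledets' theorem.  So closable points are dense in the support, and they form a closed set by Lemma \ref{l:weak}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:hyperbolic}]
(a)  If both of the largest exponents are positive, then (iii) holds.  If one of them is negative, say that of $f$, then by the stable manifold theorem for regular points \cite{BP2007}, a neighbourhood of $p$ is uniformly attracted to the forward orbit of $p$.  Then $p\in B_f^+$ and (i) holds.

(b)  Invariant cone fields extend from the $\omega$-limit set to a neighbourhood of it, so the derivative along the forward orbit of $p$ has an invariant splitting into uniformly contracted and uniformly expanded subspaces, with angles bounded below.  If the expanded subspace is nonzero, this is an expanding splitting.  If it is zero, then $p\in B_f^+$.  The same applies to $f^{-1}$, so (i) or (iii) holds.
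\end{proof}

Theorem \ref{t:affine} follows from Theorem \ref{t:closing}(b)(i) and Corollaries \ref{c:volume}, \ref{c:ergodic}, and \ref{c:hyperbolic}.

\begin{proof}[Proof of Corollary \ref{c:generic}]
We use the Baire argument of \cite{FS1997, AL2020}.  Let $(U_k)$ be a countable basis for the topology of $X$, and let $S_k$ be the open set of automorphisms with a saddle periodic point in $U_k$.  A generic $f$ lies in none of the nowhere dense sets $\partial S_k$.  If $p\in U_k$ is not confined for such an $f$, then $f\in\overline{S_k}$ by Lemma \ref{l:escape}, so $f\in S_k$.  Thus every point that is not confined lies in $J_f^*$.  By \cite[Theorem 1(a),(d)]{AL2025}, we may also assume that all periodic points of $f$ are hyperbolic and that every non-wandering point outside $J_f$ is an attracting or repelling periodic point.

(a)  A periodic point in $J_f$ is a saddle.  A non-periodic point of $J_f$ that satisfies (i), (ii), or (iii) is not confined, by the claim in the proof of Theorem \ref{t:closing}, because $J_f$ is disjoint from $B_f^+\cup B_f^-$.

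(b)  As in the proof of Corollary \ref{c:ergodic}, almost every point is non-wandering, satisfies (i) or (ii), and has an orbit that is dense in the support.  Such a point is either an attracting or repelling periodic point or, by (a), lies in the closed invariant set $J_f^*$.
\end{proof}

\end{document}
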